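# Homogeneous conformally parallel G₂ and Spin(7) manifolds: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiossi and Fino classified the nilpotent Lie algebras that give conformally parallel $G_2$-structures on a special class of rank-one solvable extensions. We remove all of their hypotheses. Up to scale, exactly sixteen simply connected Riemannian manifolds underlie a homogeneous, conformally parallel, non-parallel $G_2$-structure. We list all Lie algebras carrying such a structure and obtain the Riemannian classification for Spin(7). These results follow from two theorems valid in every dimension: a structure theorem for homogeneous conformally Ricci-flat manifolds with invariant Lee form, and a classification of those whose Ricci-flat metric has a parallel spinor.

## 1. Introduction

A $G_2$-structure $\varphi$ on a simply connected manifold is *conformally parallel* if $e^{3t}\varphi$ is torsion-free for some function $t$. For a Spin(7)-structure $\Phi$ one uses $e^{4t}\Phi$. The form $\theta=dt$ is a constant multiple of the Lee form, so every automorphism preserves it. We call the structure *strict* if $\theta\ne0$, and *homogeneous* if its automorphism group is transitive.

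### Previous results

Chiossi and Fino [CF] considered $\mathbb R\ltimes_D\mathfrak n$, where $\mathfrak n$ is a six-dimensional nilpotent Lie algebra with an SU(3)-structure. They assumed that the derivation $D$ is non-singular and self-adjoint, and that $(DJ)^2=(JD)^2$. They proved that exactly seven algebras $\mathfrak n$ give conformally parallel structures. These examples were studied further in [ACF, MOV]. To my knowledge, this has remained the best classification result for $G_2$-solvmanifolds of this type.

The related results are as follows.

- Compact locally conformally parallel $G_2$ and Spin(7) manifolds are described in [IPP].
- For Spin(7) there are solvable examples [GLPS, U], and almost abelian Lie algebras are treated in [MM].
- Homogeneous conformally Einstein spaces are classified in dimension four [CL]. In higher dimensions, Petersen and Wylie [PW] reduced the problem to one-dimensional extensions of homogeneous spaces.
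- Generalized Killing spinors determined by the Ricci tensor, which arise in §4, are studied in [I, ArK], with classifications on three-dimensional Lie groups.

### The solvable models

Each row of the following table lists 2-forms $\omega_1,\dots,\omega_s$ on a Euclidean space $\mathfrak v$, with $k$ monomials in total. It defines a two-step nilpotent metric Lie algebra $\mathfrak v\oplus\langle Z_1,\dots,Z_s\rangle$, with orthonormal basis $e_i,Z_\alpha$ and bracket
$$[X,Y]=\frac2{k+2}\sum_\alpha\omega_\alpha(X,Y)Z_\alpha .$$

| $\omega_1,\dots,\omega_s$ | dimension | holonomy |
|---|---|---|
| $e^{12}+e^{34}+\dots+e^{2k-1,2k}$, $k\ge1$ | $2k+1$ | SU$(k+1)$ |
| $e^{01},\ e^{02},\dots,\ e^{0k}$, $k\ge2$ | $2k+1$ | SU$(k+1)$ |
| $e^{12},\ e^{13},\ e^{23}$ | 6 | $G_2$ |
| $e^{12}+e^{34},\ e^{13}$ | 6 | $G_2$ |
| $e^{12}+e^{34},\ e^{13}+e^{42}$ | 6 | $G_2$ |
| $e^{12}+e^{34},\ e^{13},\ e^{14}$ | 7 | Spin(7) |
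| $e^{12}+e^{34},\ e^{13}+e^{42},\ e^{14}$ | 7 | Spin(7) |
| $e^{12}+e^{34},\ e^{13}+e^{42},\ e^{14}+e^{23}$ | 7 | Spin(7) |

Call a metric Lie algebra $\mathfrak n$ *admissible* if it is abelian, or is the orthogonal direct sum of an algebra in the table and a possibly zero abelian algebra.

To a monomial $e^{ij}$ of $\omega_\alpha$ attach the diagonal matrix $w$ with entries $1$ at $e_i,e_j$, entry $-1$ at $Z_\alpha$, and $0$ elsewhere. Put
$$P=\frac{w_1+\dots+w_k}{k+2},\qquad S=1-P,$$
with $P=0$ if $\mathfrak n$ is abelian. Then $S$ is a derivation (Lemma 8). Let $M(\mathfrak n)$ be the simply connected metric Lie group of $\mathbb R\xi\ltimes_S\mathfrak n$, where $\xi\perp\mathfrak n$ is a unit vector.

There are seven admissible algebras of dimension 6, namely those of [CF], and twelve of dimension 7. Several of the resulting Ricci-flat metrics appear in [GLPS, CF]. The new point about the table is that it is complete, in all dimensions.

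### New results

Write $\mathbb H^q$ for hyperbolic space of curvature $-1$, with $\mathbb H^1=\mathbb R$. Compact Einstein manifolds $E^m$ are normalized by $\operatorname{Ric}=(m-1)g$. Write $T^{1,1}$ for the homogeneous Sasaki–Einstein $S^2\times S^3$.

**Theorem 1.** *Up to scale, the simply connected Riemannian manifolds underlying a homogeneous strict conformally parallel $G_2$-structure are exactly the following sixteen:*

- *(a) the seven solvmanifolds $M(\mathfrak n)$ with $\mathfrak n$ admissible of dimension 6;*
- *(b) $\mathbb R\times\mathbb H^6$, $S^2\times\mathbb H^5$, $S^3\times\mathbb H^4$, $S^5\times\mathbb H^2$ and $T^{1,1}\times\mathbb H^2$;*
- *(c) $E\times\mathbb R$, where $E$ is the homogeneous nearly Kähler $S^6$, $S^3\times S^3$, $\mathbb{CP}^3$ or $\mathrm{SU}(3)/T^2$.*

**Corollary 2.** *A seven-dimensional real Lie algebra carries a strict conformally parallel $G_2$-structure if and only if it is isomorphic to one of the following:*

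1. *$\mathbb R\ltimes_{S+A}\mathfrak n$, where $\mathfrak n$ is admissible and $A$ is a skew-symmetric derivation annihilating a non-zero solution of the linear equation (4) below;*
2. *$\mathbb R^2\ltimes(\mathbb R\oplus\mathbb C^2)$, with generators acting by $\operatorname{diag}(1,1+ia,1-ia)$ and $\operatorname{diag}(0,ib,i(1-b))$, where $a,b\in\mathbb R$;*
3. *$\mathfrak{co}(3)\ltimes\mathbb R^3$, or $\mathfrak{su}(2)\oplus(\mathbb R\ltimes_{1+A}\mathbb R^3)$ with $A\in\mathfrak{so}(3)$;*
4. *$\mathfrak{su}(2)\oplus\mathfrak{su}(2)\oplus\mathbb R$.*

Only the algebras in item 1 have a six-dimensional nilpotent ideal. So the Chiossi–Fino list of nilpotent algebras remains valid for an arbitrary derivation and an arbitrary strict conformally parallel structure on the extension.

**Theorem 3.** *Up to scale, the simply connected Riemannian manifolds underlying a homogeneous strict conformally parallel Spin(7)-structure are exactly:*

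- *(a) the twelve solvmanifolds $M(\mathfrak n)$ with $\mathfrak n$ admissible of dimension 7;*
- *(b) the nine products $E^m\times\mathbb H^{8-m}$, where $E$ is a first factor in Theorem 1(b) or (c);*
- *(c) $E^7\times\mathbb R$, where $E$ is a simply connected homogeneous nearly parallel $G_2$-manifold.*

The manifolds $E^7$ in (c) are classified in [FKMS].

For the results in arbitrary dimension we use the following setting.

> **(∗)** $(M^{n+1},g)=G/K$ is simply connected, with $n\ge2$. The connected Lie group $G$ acts effectively by isometries, and $K$ is compact. The form $\theta=dt$ is $G$-invariant, $|\theta|=1$, and $\hat g=e^{2t}g$ is Ricci-flat.

**Theorem 4.** *Under (∗), with $r=e^t$, one of the following holds.*

**(N)** *$M$ is isometric to the metric Lie group of $\mathbb R\xi\ltimes_S\mathfrak n$, with $\theta=\xi^\flat$. Here $\mathfrak n$ is nilpotent, $S=1-P$ is a symmetric derivation, and*
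$$\operatorname{tr}P^2=\operatorname{tr}P=:h,\qquad \operatorname{Ric}_{\mathfrak n}=(h-1)P.$$

**(C)** *$M=E^m\times\mathbb H^{n+1-m}$ and $\hat g=dr^2+r^2g_E+g_{\mathbb R^{n-m}}$. Here $1\le m\le n$, and $E$ is simply connected and homogeneous with $\operatorname{Ric}_E=(m-1)g_E$.*

*Conversely, all these spaces satisfy (∗).*

In (N), abelian $\mathfrak n$ gives flat and Kasner metrics $\hat g$, and a non-abelian $\mathfrak n$ is a nilsoliton. In (C) with $m\ge2$, the metric $\hat g$ has a parallel spinor exactly when $E$ has a real Killing spinor [Bä]. The next theorem settles the remaining case.

**Theorem 5.** *In case (N), $\hat g$ has a non-zero parallel spinor if and only if $M=\mathbb R\times\mathbb H^n$ as in (C), or $M=M(\mathfrak n)$ with $\mathfrak n$ admissible. On $M(\mathfrak n)$ all parallel spinors are left-invariant. The holonomy of $\hat g$ is trivial if $\mathfrak n$ is abelian, and is otherwise given by the table.*

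## 2. The Ricci-flat equations

Assume (∗). Let $o=eK$ and normalize $t(o)=0$. Then $t(\gamma x)=t(x)+\chi(\gamma)$ for a surjective homomorphism $\chi:G\to\mathbb R$. Its kernel $H$ is connected, and $\Sigma=t^{-1}(0)=H/K$.

Using an $\operatorname{Ad}K$-invariant complement of $\mathfrak k$, choose a $K$-fixed $\xi\in\mathfrak g$ representing $\nabla t(o)$. The derivation $D=\operatorname{ad}\xi$ kills $\mathfrak k$, so it acts on $T_o\Sigma=\mathfrak h/\mathfrak k$. On this space put
$$S=\tfrac12(D+D^T),\qquad P=1-S,\qquad h=\operatorname{tr}P.$$
We also regard $S$ and $P$ as invariant tensors on $\Sigma$.

The map $(t,\gamma K)\mapsto\gamma\exp(t\xi)K$ identifies $\mathbb R\times\Sigma$ with $M$. In particular, $\Sigma$ is simply connected. In these coordinates
$$\hat g=dr^2+\langle r^{1-D}\,\cdot\,,r^{1-D}\,\cdot\,\rangle .$$
The level sets have shape operator $L=r^{-1}r^DPr^{-D}$. At $r=1$ we have $L=P$ and $L'=-P+[D,P]$.

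The normal, mixed and tangential parts of $\operatorname{Ric}_{\hat g}$ are
$$-\operatorname{tr}L'-\operatorname{tr}L^2,\qquad \operatorname{div}L,\qquad \operatorname{Ric}_\Sigma-L'-(\operatorname{tr}L)L.$$
Since $G$ acts transitively by homotheties of $\hat g$, Ricci-flatness is equivalent to
$$|P|^2=h,\qquad \operatorname{div}P=0,\qquad \operatorname{Ric}_\Sigma=(h-1)P-\tfrac12[D,D^T].\tag{1}$$
Compare the formulas for one-dimensional extensions in [HPW, PW].

This proves the converse in Theorem 4. Case (C) is a Ricci-flat cone times a flat space. In case (N), $\operatorname{div}P=0$ follows from the contracted Bianchi identity if $h\ne1$. If $h=1$, then $\mathfrak n$ is Ricci-flat, hence abelian, and $P$ is parallel.

## 3. Proof of Theorem 4

Let $\mathfrak n$ be the nilradical of $\mathfrak h$. It is an ideal of $\mathfrak g$. An element of $\mathfrak n\cap\mathfrak k$ is both ad-nilpotent and ad-semisimple, so it is central, and it vanishes by effectiveness. We therefore regard $\mathfrak n$ as a $D$-invariant subspace of $T_o\Sigma$. Let $\ell$ be its codimension.

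A derivation maps the radical into the nilradical and is traceless on the semisimple quotient. Since also $D\mathfrak k=0$, the trace of $D$ on $T_o\Sigma/\mathfrak n$ is zero. Hence the diagonal block of $P$ on $\mathfrak n^\perp$ has trace $\ell$. Writing $P_{\mathfrak n}$ for the other diagonal block, we obtain
$$h=|P|^2\ge\ell+|P_{\mathfrak n}|^2.\tag{2}$$
If $h=\ell$, then $P$ is the orthogonal projection onto $\mathfrak n^\perp$.

### The case ℓ = 0

The subalgebra $\mathbb R\xi\oplus\mathfrak n$ is complementary to $\mathfrak k$. Its group acts simply transitively, because $M$ is simply connected.

We use the standard moment map argument (see [La]). Let $\mu$ be the bracket of $\mathfrak n$, and let $\pi$ be the natural action of $\mathfrak{gl}(\mathfrak n)$ on brackets. Then
$$\operatorname{tr}(\operatorname{Ric}_{\mathfrak n}F)=\tfrac14\langle\pi(F)\mu,\mu\rangle,\qquad \pi(F^T)=\pi(F)^T.$$
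Take $F=[D,D^T]=-2[D,P]$. Since $\pi(D)\mu=0$ and $\operatorname{tr}(PF)=0$, equation (1) gives
$$\tfrac14|\pi(D^T)\mu|^2=-\tfrac12\big|[D,D^T]\big|^2 .$$
Both sides vanish. So $D=S+A$, where $S$ and $A$ are commuting derivations and $A$ is skew-symmetric. The metric in §2 is then independent of $A$, and (N) holds.

### The case ℓ = 1

The Killing fields of $\mathfrak n$ span an $H$-invariant hyperplane field on $\Sigma$. Let $\eta$ be its invariant unit conormal. For each of these Killing fields $X$,
$$\iota_Xd\eta=\mathcal L_X\eta-d(\eta(X))=0.$$
Hence $d\eta=0$. Since $\eta$ has constant length and divergence, Bochner's formula gives $\operatorname{Ric}_\Sigma(\eta,\eta)=-|\nabla\eta|^2$.

As $D$ acts by zero on $T_o\Sigma/\mathfrak n$, we have $D^T\eta=0$. So (1) gives
$$-|\nabla\eta|^2=h-1+\tfrac12|D\eta|^2.$$
By (2), it follows that $h=1$, $\nabla\eta=0$, $D\eta=0$ and $P=\eta\otimes\eta$. Thus $[D,P]=0$ and $\Sigma$ is Ricci-flat. Homogeneous Ricci-flat manifolds are flat [AK]. This is (C) with $m=1$.

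### The case ℓ ≥ 2

Put $c=h-1$. By (2), $c\ge1$. The Laplacian of $\hat g$ satisfies
$$\hat\Delta r^{-p}=p(p-c)r^{-p-2},\qquad \hat\Delta t=c\,r^{-2}.$$
The operator $\mathcal A=r^2\hat\Delta=\Delta_g+(n-1)\nabla t$ is $G$-invariant. In this subsection, "harmonic" refers to $\hat g$.

**Lemma 6.** *Let $0<p\le c$. A harmonic function $u$ with $|du|_{\hat g}\le Cr^{-p}$ is constant.*

*Proof.* Otherwise normalize $\sup r^p|du|_{\hat g}=1$, and choose points $\gamma_jo$ at which this quantity tends to $1$. The functions
$$u_j=e^{(p-1)\chi(\gamma_j)}\big(u\circ\gamma_j-u(\gamma_jo)\big)$$
are harmonic and satisfy $|du_j|_{\hat g}\le r^{-p}$. A subsequence converges locally smoothly to a harmonic $v$ with $|dv|\le r^{-p}$ and equality at $o$.

At $o$ we therefore have $\nabla|dv|=\nabla r^{-p}\ne0$ and $\hat\Delta|dv|\le p(p-c)\le0$. But Bochner's formula and the refined Kato inequality give
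$$|dv|\,\hat\Delta|dv|=|\hat\nabla dv|^2-\big|\nabla|dv|\big|^2\ge\tfrac1n\big|\nabla|dv|\big|^2>0,$$
a contradiction. ∎

**Step 1. Every homomorphism $G\to\mathbb R$ is a multiple of $\chi$.**

Such a homomorphism vanishes on $K$, so it defines a function $f$ on $M$ with invariant differential. Then $\mathcal Af$ is constant. Since $\mathcal At=c\ne0$, some $f-\lambda t$ is harmonic. Lemma 6 with $p=1$ shows that it is constant.

**Step 2. The Levi factor of $G$ is compact.**

We use Furstenberg's stationary measures [Fu]. If the claim fails, $G$ surjects onto a non-compact adjoint simple group. It then acts on the flag manifold $\mathcal F$ of that group without an invariant probability measure.

The diffusion kernel $Q_s$ of $\mathcal A$ is $G$-invariant. It has total mass one, since $g$ is homogeneous and the drift is bounded. For a $K$-invariant probability measure $\nu$ on $\mathcal F$, put $\nu_{\gamma o}=\gamma_*\nu$. The maps
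$$\nu\longmapsto\int_M Q_s(o,dx)\,\nu_x$$
are commuting continuous affine self-maps of the compact convex set of such measures. By the Markov–Kakutani theorem they have a common fixed point $\nu$.

For $f\in C(\mathcal F)$, the function $u(x)=\nu_x(f)$ is bounded and $Q_s$-invariant, hence harmonic. Interior estimates and homogeneity bound $|du|_g=r|du|_{\hat g}$. By Lemma 6, $u$ is constant. So $\nu$ is $G$-invariant, a contradiction.

**Step 3. If $G$ acts transitively on a Euclidean space $V\ne0$ by similarities of ratio $e^{d\chi}$, with $d\ne0$ a real number, then $d\ge1$ or $1-d>c$.**

Choose an origin fixed by $K$, and let $\rho$ be the linear part of the action. For $v\in V^K$ define maps $M\to V$ by
$$u_v(\gamma o)=\gamma\cdot v,\qquad f_v(\gamma o)=\rho(\gamma)v .$$
Then $u_v=u_0+f_v$. The maps $\mathcal Au_v$ and $\mathcal Af_v$ are $\rho$-equivariant. They are determined by their values at $o$, which lie in $V^K$.

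If the endomorphism $v\mapsto\mathcal Af_v(o)$ of $V^K$ is invertible, then some $u_v$ is harmonic. Otherwise some $f_v$ with $v\ne0$ is harmonic. Either map is non-constant: the first by transitivity, the second because $|f_v|=r^d|v|$. By equivariance, its differential has $\hat g$-norm $Cr^{d-1}$. Lemma 6 now excludes $0<1-d\le c$.

**Step 4. Every eigenvalue of $D$ has real part $0$ or at least $1$.**

Grade $\mathfrak g=\bigoplus\mathfrak g_d$ by the real parts of the eigenvalues of $\operatorname{ad}\xi$, which we call weights. By Step 2, the eigenvalues on the semisimple quotient of $\mathfrak h$ are imaginary. Hence $\mathfrak g_d\subset\mathfrak n$ for $d\ne0$.

These subspaces generate a subalgebra $\mathfrak q\subset\mathfrak n$. It is an ideal, and $\mathfrak g=\mathfrak g_0+\mathfrak q$. The quotient $\bar{\mathfrak q}=\mathfrak q/[\mathfrak q,\mathfrak q]$ has only non-zero weights, so
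$$\mathfrak g/[\mathfrak q,\mathfrak q]=\bar{\mathfrak g}_0\ltimes\bar{\mathfrak q}.$$

Let $d$ be a weight of $\bar{\mathfrak q}$, and let $V$ be an irreducible quotient of the $\mathfrak g_0$-module $\bar{\mathfrak q}_d$. Since $\operatorname{ad}\xi$ is invertible on $V$, the conjugates of $\bar{\mathfrak g}_0$ in $\bar{\mathfrak g}_0\ltimes V$ form an affine space modelled on $V$. The group $G$ acts transitively on this space.

The linear part of the action is irreducible. Its image is therefore reductive, with centre acting by real or complex scalars. By Step 2, $G$ acts by similarities for some inner product. By Step 1, their ratio is $e^{d\chi}$.

Suppose $1-d>c$. Since $D|_{\mathfrak n}$ has an eigenvalue with real part $d$, we have $|P_{\mathfrak n}|\ge1-d>c$. Then (2) gives $c+1>2+c^2$, which is impossible. So Step 3 gives $d\ge1$. As $\mathfrak q$ is nilpotent, its weights are sums of weights of $\bar{\mathfrak q}$. This proves the step.

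**Step 5. Conclusion.**

Let $d_i$ be the real parts of the eigenvalues of $D$ on $T_o\Sigma$. Unitary triangularization and Step 4 give
$$\operatorname{tr}S^2\ge\sum d_i^2\ge\sum d_i=\operatorname{tr}S,$$
with equality in the first inequality only if $D$ is normal. The first equation of (1) says $\operatorname{tr}S^2=\operatorname{tr}S$. Hence $D$ is normal, $S$ and $P$ are orthogonal projections, and $\operatorname{Ric}_\Sigma=cP\ge0$.

A homogeneous manifold with non-negative Ricci curvature is the product of a compact homogeneous manifold and a Euclidean space [CG]. Write $\Sigma=E^m\times\mathbb R^{n-m}$. On the flat factor, $P=0$.

Conjugation by $\exp(s\xi)$ induces a flow on $H/K$, whose generator $Y$ satisfies $\mathcal L_Yg_\Sigma=2\langle S\cdot,\cdot\rangle$. So the trace of $S$ over $TE$ is a divergence on $E$. Since $S\ge0$, it follows that $S=0$ on $TE$.

Thus $P$ is the projection onto $TE$, $h=m$, and $\operatorname{Ric}_E=(m-1)g_E$. The formula for $\hat g$ in §2 gives (C). ∎

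## 4. Proof of Theorem 5

### The spinor equation

Assume (N). Multiply a left-invariant $g$-orthonormal frame by $r^{-1}$. In this frame, the Levi-Civita connection of $\hat g$ has zero matrix along $\xi$. Along $X\in\mathfrak n$ it has the constant matrix
$$\Lambda(X)\xi=PX,\qquad \Lambda(X)Y=\nabla_XY-\langle PX,Y\rangle\xi\quad(Y\in\mathfrak n),\tag{3}$$
where $\nabla$ is the Levi-Civita connection of $\mathfrak n$. In particular, $\hat R(\xi,X)=-\Lambda(SX)$.

Suppose $\mathfrak n$ is abelian. Then $(h-1)P=0$ and $\Lambda(SX)=\xi\wedge PSX$. A non-zero decomposable 2-form annihilates no non-zero spinor. So a parallel spinor forces $PS=0$, and $P$ is a projection of rank $0$ or $1$. These give $\mathbb H^{n+1}=M(\mathbb R^n)$ and $\mathbb R\times\mathbb H^n$, both with $\hat g$ flat. In the first case $\Lambda=0$. In the second, no non-zero parallel spinor is $\mathfrak n$-invariant.

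From now on $\mathfrak n$ is non-abelian. Its scalar curvature $h(h-1)$ is negative, so $0<h<1$. Put $\kappa=1-h$, so that $\operatorname{Ric}_{\mathfrak n}=-\kappa P$.

Since $|P|^2<1$, the derivation $S$ is positive definite. Hence every $\Lambda(X)$ is a curvature operator, and the holonomy algebra is the algebra generated by $\Lambda(\mathfrak n)$. The parallel spinors are exactly the constant spinors annihilated by $\Lambda(\mathfrak n)$. In particular, they are left-invariant.

As usual for hypersurfaces [BGM], let $X\in\mathfrak n$ act on spinors through the Clifford product $\xi X$. This gives a faithful $\mathrm{Cl}(\mathfrak n)$-module in which vectors are skew-adjoint and $X^2=-|X|^2$. Inner products of spinors are taken real. Forms act by Clifford multiplication, and the monomials $e^{ij}$ and $e^{ijl}$ have norm one. Define
$$a_X(Y,Z)=\langle[X,Y],Z\rangle-\langle[X,Z],Y\rangle,\qquad j_X(Y,Z)=\langle X,[Y,Z]\rangle .$$
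By Koszul's formula, $\nabla_X$ acts on invariant spinors as $\frac14(a_X-j_X)$. So $\psi$ is $\hat g$-parallel if and only if
$$\nabla_X\psi=\tfrac14(a_X-j_X)\psi=-\tfrac12(PX)\psi\qquad\text{for all }X\in\mathfrak n.\tag{4}$$

### Reduction to step two

Choose an orthonormal basis with $Pe_i=p_ie_i$. Abbreviate $a_{e_i},j_{e_i},\nabla_{e_i}$ to $a_i,j_i,\nabla_i$.

**Proposition 7.** *If (4) has a non-zero solution, then for every $l$ either $a_l=0$ or $j_l=0$.*

*Proof.* Let $\mu_{ij}^l$ be the structure constants. Since $S$ is a derivation, $\mu_{ij}^l\ne0$ implies $p_i+p_j-p_l=1$. Since $S>0$, the $S$-eigenvalue of $e_l$ then exceeds those of $e_i$ and $e_j$. So $i,j,l$ are distinct, and each unordered triple supports at most one structure constant, up to antisymmetry.

The 3-form $\Gamma=\sum_{i<j,\,l}\mu_{ij}^le_ie_je_l$ therefore satisfies
$$\iota_{e_l}\Gamma=a_l+j_l,\qquad |\Gamma|^2=-2\operatorname{scal}=2h\kappa .$$
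For the same reason,
$$|\nabla e_l|^2=\tfrac12(|a_l|^2+|j_l|^2),\qquad -\kappa p_l=\operatorname{Ric}(e_l,e_l)=\tfrac12(|j_l|^2-|a_l|^2).$$
Thus $|\nabla e_l|^2=\kappa|p_l|+\varepsilon_l$, where $\varepsilon_l=\min(|a_l|^2,|j_l|^2)$.

Put $T=\Gamma/4$, a self-adjoint operator. For any numbers $x_i$,
$$\sum_i x_ie_i\nabla_i=\frac14\sum_{i<j,\,l}(x_i+x_j-x_l)\mu_{ij}^le_ie_je_l .$$
Taking $x_i=1$ and $x_i=p_i$ gives
$$\sum e_i\nabla_i=T=\sum p_ie_i\nabla_i.\tag{5}$$
In particular, $T$ is the Dirac operator on invariant spinors. For a unit solution $\psi$ of (4) we get $T\psi=\frac h2\psi$.

Since $\mathfrak n$ is unimodular, the Lichnerowicz formula for an invariant unit spinor $\phi$ reads $\sum|\nabla_i\phi|^2=|T\phi|^2+h\kappa/4$. Combining this with (5), $\sum p_i^2=h$ and $h(1+\kappa)=1-\kappa^2$, we find
$$\sum_i\big|\nabla_i\phi-\tfrac12p_ie_i\phi\big|^2=\big|(T+\tfrac12)\phi\big|^2-\tfrac14\kappa^2 .$$
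Take $\phi=e_l\psi$. By (4),
$$\nabla_i\phi-\tfrac12p_ie_i\phi=(\nabla_ie_l+\delta_{il}p_l)\psi.$$
So the left side of the previous identity is $|\nabla e_l|^2+p_l^2$, and
$$\big|(T+\tfrac12)e_l\psi\big|^2=\big(|p_l|+\tfrac\kappa2\big)^2+\varepsilon_l.\tag{6}$$

On the other hand, $\Gamma e_l+e_l\Gamma=-2\iota_{e_l}\Gamma$ gives
$$(T+\tfrac12)e_l\psi=\tfrac\kappa2e_l\psi-u_l,\qquad u_l=\tfrac12(\iota_{e_l}\Gamma)\psi .$$
By (6) and the triangle inequality, $|u_l|\ge|p_l|$, with strict inequality if $\varepsilon_l>0$.

Finally, every 3-form satisfies the Clifford identity
$$-\sum_l(\iota_{e_l}\Gamma)^2=\Gamma^2+2|\Gamma|^2,$$
as one checks on pairs of monomials. Hence
$$\sum|u_l|^2=\tfrac14(4h^2+4h\kappa)=h=\sum p_l^2 .$$
All $\varepsilon_l$ must therefore vanish. ∎

So each $e_l$ is central or orthogonal to $[\mathfrak n,\mathfrak n]$. Split $\mathfrak n=\mathfrak v\oplus\mathfrak z\oplus\ker P$, with $P>0$ on $\mathfrak v$ and $P<0$ on $\mathfrak z$. By the formula for $\operatorname{Ric}(e_l,e_l)$, the space $\mathfrak z\oplus\ker P$ is central and $[\mathfrak n,\mathfrak n]\subset\mathfrak z$. The abelian summand $\ker P$ gives a flat factor of $\hat g$, and we discard it.

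Let $Z_1,\dots,Z_s$ be an orthonormal basis of $\mathfrak z$ with $PZ_\alpha=-q_\alpha Z_\alpha$. Write $j_\alpha=j_{Z_\alpha}=\langle J_\alpha\cdot,\cdot\rangle$. Equation (4) becomes
$$j_\alpha\psi=-2q_\alpha Z_\alpha\psi,\qquad \sum_\alpha(J_\alpha X)Z_\alpha\psi=-2(PX)\psi\quad(X\in\mathfrak v).\tag{7}$$
The Ricci equation becomes
$$\langle j_\alpha,j_\beta\rangle=2\kappa q_\alpha\delta_{\alpha\beta},\qquad -\sum_\alpha J_\alpha^2=2\kappa P|_{\mathfrak v}>0.\tag{8}$$

### The two-step classification

Call an orthonormal basis adapted to $\mathfrak v\oplus\mathfrak z$ a *triple basis* if any two of the triples $\{e_i,e_j,Z_\alpha\}$ with $j_\alpha(e_i,e_j)\ne0$ share exactly one element. Every basis in the table is a triple basis.

**Lemma 8.** *Suppose a triple basis has $k$ non-zero structure constants $\mu_1,\dots,\mu_k$. Then the equations of (N) hold if and only if $|\mu_a|=\kappa=2/(k+2)$ for all $a$ and $P=\sum w_a/(k+2)$.*

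*Proof.* No two triples share two elements, so the Ricci operator is diagonal and equals $-\frac12\sum\mu_a^2w_a$. Thus the Ricci equation reads $P=\sum\mu_a^2w_a/(2\kappa)$.

The map $1-P$ is a derivation exactly when $\langle P,w_b\rangle=1$ for all $b$. Since $\langle w_a,w_b\rangle=1+2\delta_{ab}$, this means $\mu_a^2=2\kappa/(k+2)$ for all $a$. Then $P=\sum w_a/(k+2)$ and $\operatorname{tr}P=\operatorname{tr}P^2=k/(k+2)$. So $\kappa=2/(k+2)$. The same computation proves the converse. ∎

By (3), $\Lambda(\mathfrak n)\xi=\xi^\perp$. So the holonomy group is transitive on the unit sphere, and in particular irreducible. By Berger's list and Wang's theorem [W], an irreducible connected holonomy group fixing a spinor is SU$(q)$, Sp$(q)$, $G_2$ or Spin(7), in its standard representation. Hence either $\hat g$ is Kähler or $n\in\{6,7\}$.

**Case 1: $s=1$.** The normal form of $j_1$ gives a triple basis. Lemma 8 gives the first row of the table.

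**Case 2: $s\ge2$ and $\hat g$ is Kähler.** Let $I$ be an orthogonal complex structure commuting with $\Lambda(\mathfrak n)$, and put $W=\mathbb R\xi\oplus\mathfrak z$. By (3), $\Lambda(Z_\alpha)$ acts on $W$ as $-q_\alpha\,\xi\wedge Z_\alpha$ and on $\mathfrak v$ as $-\frac12J_\alpha$. For $X\in\mathfrak v$, the map $\Lambda(X)$ sends $W$ into $\mathfrak v$ and $\mathfrak v$ into $W$.

The maps $\xi\wedge Z_\alpha$ generate $\mathfrak{so}(W)$, which has trivial centre. So the diagonal block of $I$ on $W$ vanishes, and $IW\subset\mathfrak v$. For $X\in\mathfrak v$ we have
$$IPX=I\Lambda(X)\xi=\Lambda(X)I\xi\in W.$$
Thus $I$ interchanges $W$ and $\mathfrak v$. Commutation with $\Lambda(Z_\alpha)$ now gives $j_\alpha=2q_\alpha\,I\xi\wedge IZ_\alpha$. Lemma 8 gives the second row.

**Case 3: $s\ge2$ and $n\in\{6,7\}$.** By (8), the $j_\alpha$ are linearly independent, so $3\le\dim\mathfrak v\le5$.

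*Suppose $\dim\mathfrak v=5$.* Then $s=2$ and $n=7$. We may take $\psi$ in an irreducible real $\mathrm{Cl}_7$-module, which has dimension 8. The map $X\mapsto X\psi$ is then onto $\psi^\perp$. So $Z_1Z_2\psi=U\psi$ for a unit vector $U$. Since $Z_1Z_2\psi\perp Z_\alpha\psi$, we have $U\in\mathfrak v$. By (7),
$$j_\alpha Z_1Z_2\psi=2q_\alpha Z_\alpha U\psi,\qquad j_\alpha U\psi=2(J_\alpha U)\psi+2q_\alpha Z_\alpha U\psi .$$
Hence $J_1U=J_2U=0$, contradicting (8).

*Suppose $\dim\mathfrak v=3$.* Then $s=3$. The orthogonal forms $j_\alpha$ are multiples of $e^{12},e^{13},e^{23}$ in some orthonormal basis. Lemma 8 gives the third row.

*Suppose $\dim\mathfrak v=4$.* Then $s\le3$. The volume element of $\mathfrak v$ commutes with all $j_\alpha$ and $Z_\alpha$. So the first equations of (7) have a unit solution $\psi'$ in one of its eigenspaces. Orient $\mathfrak v$ so that anti-self-dual forms annihilate $\psi'$. Then
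$$2\langle j_\alpha^+,j_\beta^+\rangle=\langle j_\alpha\psi',j_\beta\psi'\rangle=4q_\alpha^2\delta_{\alpha\beta}.$$
Thus the $j_\alpha^+$ are non-zero and orthogonal. By (8), the $j_\alpha^-$ are orthogonal too.

The group SO(4) acts on $\Lambda^+\oplus\Lambda^-$ as SO(3)×SO(3). So in a suitable oriented basis
$$j_1\in\langle e^{12},e^{34}\rangle,\qquad j_2\in\langle e^{13},e^{42}\rangle,\qquad j_3\in\langle e^{14},e^{23}\rangle,$$
with $j_3$ omitted if $s=2$. This is a triple basis. By Lemma 8 and $j_\alpha^+\ne0$, each $j_\alpha$ is $\pm\kappa$ times either one monomial or the sum of the two.

If some $j_\alpha$ is self-dual, list the self-dual ones first. After changing the sign of $Z_1$ if necessary, rotate the $j_\alpha^+$ to positive multiples of the standard basis of $\Lambda^+$. At most two $j_\alpha^-$ are non-zero, so we can do the same for them in $\Lambda^-$. This gives the last five rows.

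If no $j_\alpha$ is self-dual, the same rotations give $\kappa$ times $(e^{12},e^{13})$, $(e^{12},e^{13},e^{23})$ or $(e^{12},e^{13},e^{14})$. The first two contradict (8), and the last belongs to the second row.

### Existence and holonomy

By Lemma 8, each row of the table satisfies (N). To each monomial $e^{ij}$ of $\omega_\alpha$ attach $\tau=e_ie_jZ_\alpha$. These Clifford elements are involutions. They commute, because any two share exactly one factor.

They have a common fixed spinor. In the first two rows, each $\tau$ has a factor occurring in no other, so $\prod(1+\tau)\ne0$. Any non-zero spinor in the image of this product is fixed. In the other rows, the $\tau$ are among the six elements in the identities
$$(e_1e_2Z_1)(e_3e_4Z_1)=(e_1e_3Z_2)(e_4e_2Z_2)=(e_1e_4Z_3)(e_2e_3Z_3)=-e_1e_2e_3e_4 .$$
So it suffices to fix $e_1e_2Z_1$, $e_3e_4Z_1$, $e_1e_3Z_2$ and $e_1e_4Z_3$. No non-empty product of distinct members of these four is a scalar, and the same argument applies.

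If $e_ie_jZ_\alpha\psi=\psi$, then
$$e_ie_j\psi=-Z_\alpha\psi,\qquad e_jZ_\alpha\psi=-e_i\psi,\qquad e_iZ_\alpha\psi=e_j\psi.$$
Summing over monomials and using $P=\frac\kappa2\sum w_a$ gives (7). So every row has a parallel spinor.

By Case 2, the last six rows are not Kähler. Their holonomy is therefore $G_2$ or Spin(7), according to the dimension.

For the first two rows, (3) shows that the following complex structures commute with $\Lambda(\mathfrak n)$:

- first row: $I\xi=Z_1$ and $I|_{\mathfrak v}=-J_1/\kappa$;
- second row: $I\xi=e_0$ and $IZ_\alpha=e_\alpha$.

Neither row is hyperkähler when $k\ge2$. In the first, $W$ is a two-dimensional eigenspace of $\Lambda(Z_1)^2$. In the second, every parallel complex structure interchanges $W$ and $\mathfrak v$, which a quaternionic triple cannot do. Since Sp(1) = SU(2), the holonomy is SU$(k+1)$ for all $k$. ∎

## 5. The G₂ and Spin(7) classifications

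### Proof of Theorems 1 and 3

Let $n=6$ or $7$, and let $G$ be the identity component of the automorphism group. It is closed in the isometry group, so after scaling (∗) holds. The metric $\hat g$ has a parallel spinor.

By Theorems 4 and 5, either $M=M(\mathfrak n)$ with $\mathfrak n$ admissible, or $M$ is of type (C). Every $M(\mathfrak n)$ occurs, because its parallel spinors are left-invariant. It remains to treat $(M,\hat g)=C(E)\times\mathbb R^{n-m}$, where $C(E)$ is the metric cone.

**Flat cones.** Here $E=\mathbb R$ or $S^m$. The space $(M,\hat g)$ is the universal cover of $(\mathbb R^{m+1}\setminus0)\times\mathbb R^{n-m}$, and the torsion-free form is constant. Dilations and translations along $\mathbb R^{n-m}$ preserve the rescaled form. So the structure is homogeneous exactly when the stabilizer of the subspace $\mathbb R^{m+1}$ in $G_2$, or in Spin(7), is transitive on its unit sphere.

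For $m+1=2,3,4,6,7$ this is achieved by the subgroups U(2), SO(4), SO(4), SU(3), $G_2$ of $G_2\subset\mathrm{Spin}(7)$. Here we use an associative 3-plane and a coassociative 4-plane. For $m+1=8$ we use Spin(7).

It is impossible for $m+1=5$. The cross product of the complementary 2-plane, or the triple cross product of the complementary 3-plane, determines an invariant line in $\mathbb R^5$.

**Non-flat cones.** Now $E$ is compact and $m\ge4$, since Einstein manifolds of smaller dimension have constant curvature. A non-flat cone over a complete manifold is irreducible [Ga]. By [W, Bä], $E$ is Sasaki–Einstein with $m=5$, nearly Kähler with $m=6$, or nearly parallel $G_2$ with $m=7$.

If $m=5$ or $6$, the cone has holonomy SU(3) or $G_2$. Its parallel forms then have dimension at most two in each degree. As $E$ is compact, homogeneous and simply connected, a connected semisimple group of isometries is transitive on it. This group must fix all the parallel forms. Hence the structure on $E$ is homogeneous, and every torsion-free structure on $C(E)\times\mathbb R^{n-m}$ rescales to a homogeneous one.

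A compact homogeneous Sasaki–Einstein 5-manifold is regular, by the Boothby–Wang theorem. It fibres over a homogeneous Fano surface, which is $\mathbb{CP}^2$ or $\mathbb{CP}^1\times\mathbb{CP}^1$. So $E$ is $S^5$ or $T^{1,1}$. The simply connected homogeneous strict nearly Kähler 6-manifolds are the four listed in Theorem 1(c), by [Bu].

If $m=7$, torsion-free Spin(7)-structures on the cone correspond equivariantly to nearly parallel $G_2$-structures on $E$ [Bä]. This gives Theorem 3(c).

**Distinctness.** Isometric completely solvable metric Lie groups are isomorphic [Al]. This separates the $M(\mathfrak n)$ from each other and from $\mathbb R\times\mathbb H^n$, since the spectra of their derivations $S$ are not proportional. The remaining spaces are distinguished by their compact factors. ∎

### Proof of Corollary 2

Apply §3 to the simply connected group $G$, with $K=1$.

Suppose $\ell=0$. Then $\mathfrak g=\mathbb R\ltimes_{S+A}\mathfrak n$, and the parallel spinor $\psi$ is $\mathfrak n$-invariant. By §4, $\mathfrak n$ is admissible and $\psi$ is invariant under $\mathbb R\ltimes_S\mathfrak n$. It is invariant under $\mathbb R\ltimes_{S+A}\mathfrak n$ exactly when $A\psi=0$. Conversely, any skew-symmetric derivation commutes with $\operatorname{Ric}_{\mathfrak n}$, and hence with $S$. This gives item 1.

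Suppose $\ell\ge1$. Then $G$ is of type (C) and is homotopy equivalent to $E$. A simply connected Lie group has $\pi_2=0$, and is either contractible or has $\pi_3\ne0$. By Theorem 1, $E$ is $\mathbb R$, $S^3$ or $S^3\times S^3$.

If $E=S^3\times S^3$, then $H=\mathrm{SU}(2)^2$ and $D$ is inner. This gives item 4, which occurs because the nearly Kähler structure is left-invariant.

If $E=S^3$, the complementary 3-plane is associative, since otherwise its associator would determine an invariant line in $\mathbb R^4$. So the full automorphism algebras in the two remaining cases are
$$(\mathbb R\oplus\mathfrak{so}(4))\ltimes\mathbb R^3\quad(E=S^3),\qquad(\mathbb R\oplus\mathfrak u(2))\ltimes\mathbb R^5\quad(E=\mathbb R).$$
In each, the weight-one space of $\operatorname{ad}\xi$ consists of the translations. By §3, the weight-one space in $\mathfrak g$ has the same dimension. Thus $\mathfrak g=\mathfrak g_0\ltimes\mathbb R^{6-m}$, with $\mathfrak g_0$ a subalgebra of the linear part complementary to the isotropy algebra. Conversely, every such $\mathfrak g_0$ gives a simply transitive group.

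For $E=S^3$, the algebra $\mathfrak g_0\cap\mathfrak{so}(4)$ is three-dimensional and transitive on $S^3$, so it is one of the two simple ideals. Hence $\mathfrak g_0=\mathfrak{su}(2)\oplus\mathbb R(1+A)$, with $A$ in the other ideal. One ideal acts on $\mathbb R^3$ as $\mathfrak{so}(3)$ and the other acts trivially. This gives item 3.

For $E=\mathbb R$, the two-dimensional algebra $\mathfrak g_0$ is abelian. Its rotational part lies in a maximal torus of $G_2$, acting on $\mathbb C\oplus(\mathbb R\oplus\mathbb C^2)$ with weights summing to zero. Choosing the generators that act on the first summand by $1$ and $-i$ gives item 2. ∎
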